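\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\frat}{Frat}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\F}{\mathbb F}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Invariable generation and Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elements of a finite group $G$ invariably generate $G$ when no proper subgroup meets all of their conjugacy classes. We prove that if every Sylow subgroup of $G$ can be generated by $d$ elements, then $G$ is invariably generated by at most $12d$ elements. This is the invariable counterpart of the theorem of Guralnick and Lucchini. It is optimal up to the constant, which cannot be smaller than $9/4$. The proof rests on a structural result: such a group has generalised Fitting height at most $5d$, and Fitting length at most $2d$ if it is soluble. The last bound is attained for every $d$.
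\end{abstract}
\maketitle

\section{Introduction}

Invariable generation was introduced by Dixon \cite{dixon} in connection with the computation of Galois groups, where elements are known only up to conjugacy. A subset $X$ of a finite group $G$ invariably generates $G$ if it generates $G$ however its elements are replaced by conjugates. Equivalently, $X$ contains a derangement for every nontrivial transitive action of $G$. We write $d(G)$ and $d_I(G)$ for the least size of a generating set and of an invariable generating set. The study of $d_I(G)$ for arbitrary finite groups starts with Kantor, Lubotzky and Shalev \cite{kls}, who proved that $d_I(G)\leq \log_2|G|$ and that $d_I(G)=2$ when $G$ is nonabelian simple.

Garzoni and Lucchini \cite{gl} compared the two notions of generation and stressed how far the invariable theory lags behind. For $d(G)$, the lemma of Gasch\"utz and the theory of crowns reduce most problems to linear algebra and simple groups. For $d_I(G)$ the lemma of Gasch\"utz is not available, and they point to the lack of adequate methods for insoluble groups. The difference is real: $d_I(G)$ is unbounded on $2$-generated groups \cite{kls}, and even on soluble ones \cite{dlis}. So one would like to know which structural information does control $d_I(G)$.

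For ordinary generation the classical answer is local. Let $d_p(G)$ be the least number of generators of a Sylow $p$-subgroup of $G$. If $d_p(G)\leq d$ for every prime $p$, then $d(G)\leq d+1$. This is due to Kov\'acs \cite{kov} for soluble groups, and to Guralnick \cite{gur} and Lucchini \cite{luc} in general. On the invariable side, the closest result that we know is by Detomi, Lucchini and Morigi \cite{dlm}. They bound $d_I(G)$ in terms of the rank of $G$, that is, the maximum of $d(H)$ over all subgroups $H$. Bounded rank is a much stronger assumption: already $C_p\wr C_p$ is $2$-generated and has rank $p$.

We show that the Sylow subgroups alone are enough. For every finite group $G$,
\[
d_I(G)\leq 12\max_p d_p(G).
\]
This is the case $N=G$ of a lifting theorem (Theorem \ref{main}), which can take the place of the lemma of Gasch\"utz: for every normal subgroup $N$ of $G$,
\[
d_I(G)\leq d_I(G/N)+12\max_p\big(d_p(G)-d_p(G/N)\big).
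\]

The main difficulty is structural. In the examples of \cite{dlis} each new layer of the group forces new invariable generators, so we have to bound the number of layers. Kov\'acs \cite{kov} showed that a $p$-soluble group has $p$-length at most $d_p(G)$, but this says nothing about the $p'$-factors of the upper $p$-series. Reid \cite{reid} bounded the index of the Fitting subgroup in terms of $\max_p d_p(G)$ and of the largest prime dividing $|G|$. We need a bound that does not involve the primes. Writing $h^*$ for the generalised Fitting height, we prove (Theorem \ref{height}) that, for each prime $p$,
\[
h^*\big(G/O_{p'}(G)\big)\leq 5\,d_p(G),
\]
and that $5$ can be replaced by $2$ when $G$ is soluble. In particular, a soluble group with $d$-generated Sylow subgroups has Fitting length at most $2d$.

Section \ref{prelim} collects the background. Section \ref{linear} contains the key step, Proposition \ref{coprime}: in characteristic $p$, the height of a normal Hall $p'$-subgroup of a linear group is bounded by a linear function of the dimension of the fixed space of a Sylow $p$-subgroup. The bound on $h^*$ follows in Section \ref{sylow}, and the lifting theorem in Section \ref{estimate}. The idea of adding generators one layer at a time comes from \cite{dlis}, where it is applied to the derived series. To keep the total linear, we use that deep layers consist of modules of large dimension.

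In Section \ref{rank} we prove that a group of rank $r$ satisfies $d_I(G)\leq \frac{11}{4}r+O((\log r)^2)$. Section \ref{examples} shows that the bound $2d$ on the Fitting length is sharp, and that neither $12$ nor $11/4$ can be replaced by a constant smaller than $9/4$. We do not determine the best constants in these two bounds. Our results for insoluble groups depend on the Classification of Finite Simple Groups.

\section{Preliminaries}\label{prelim}

Groups are finite unless otherwise stated. For an irreducible $G$-module $V$ we put $n(V)=\dim_{\End_G(V)}V$. The first lemma gathers what we need about invariable generation.

\begin{lemma}\label{basic}
Let $N$ be a normal subgroup of $G$.
\begin{itemize}
\item[(i)] If $N\leq\frat(G)$, then $d_I(G)=d_I(G/N)$.
\item[(ii)] If $N\cong_G V_1^{\delta_1}\times\dots\times V_t^{\delta_t}$, where the $V_i$ are pairwise non-isomorphic irreducible $G$-modules, then $d_I(G)\leq d_I(G/N)+\max_i\lceil \delta_i/n(V_i)\rceil$.
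\item[(iii)] If $N$ is the direct product of $b$ nonabelian minimal normal subgroups of $G$, then $d_I(G)\leq d_I(G/N)+2b$.
\item[(iv)] Let $H$ be soluble and let $V$ be a faithful nontrivial irreducible $H$-module. If $y_1,\dots,y_t$ invariably generate $V^\delta\rtimes H$, then $\delta\leq\sum_i\dim_{\End_H(V)}C_V(y_i)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is clear. By Wedderburn's theorem $\prod_iV_i^{n(V_i)}$ is a cyclic module. So in (ii) the module $N$ is generated by $\max_i\lceil \delta_i/n(V_i)\rceil$ elements, and \cite[Lemma 2.1(iii)]{gl} applies. The case $b=1$ of (iii) is established in the proof of \cite[Theorem 3.1]{kls}, and the general case follows by induction. Part (iv) is contained in \cite[Proposition 8]{pcig}, restated as \cite[Proposition 2.4]{gl}.
\end{proof}

Let $F^*(G)$ be the generalised Fitting subgroup; it contains its centraliser. A group is quasinilpotent if $G=F^*(G)$, and $h^*(G)$ is the least length of a normal series with quasinilpotent factors. For soluble groups this is the Fitting length. We use the following standard facts without comment. If $N\trianglelefteq G$, then $h^*(G/N)\leq h^*(G)\leq h^*(N)+h^*(G/N)$. If $Z$ is central, then $h^*(G)\leq\max\{1,h^*(G/Z)\}$. The height of a subdirect product is the largest of the heights of its factors.

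\begin{lemma}\label{socle}
Let $N\trianglelefteq G$ with $N\cap\frat(G)=1$. Then $F^*(N)=A\times L$, where $A$ is a direct product of abelian minimal normal subgroups of $G$, and $L$ is a direct product of nonabelian ones. Every normal subgroup of $G$ contained in $A$ has a complement in $G$.
\end{lemma}
\begin{proof}
Let $A$ be the Fitting subgroup of $N$ and let $L$ be the product of the components of $N$. Both $\frat(A)$ and $Z(L)\leq\frat(L)$ lie in $N\cap\frat(G)=1$. So $A$ is abelian and $L$ is a direct product of nonabelian simple groups. The rest follows from the theorem of Gasch\"utz that an abelian normal subgroup meeting $\frat(G)$ trivially is complemented \cite[III.4.4]{hup}.
\end{proof}

For $N\trianglelefteq G$ and a Sylow $p$-subgroup $P$ of $G$, set
\[
c_p(G,N)=d_p(G)-d_p(G/N)=\dim_{\F_p}(P\cap N)\frat(P)/\frat(P).
\]
This number is nonnegative, and if $M\leq N$ is normal in $G$ then
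\begin{equation}\label{add}
c_p(G,N)=c_p(G,M)+c_p(G/M,N/M).
\end{equation}

\begin{lemma}\label{budget}
Let $N\trianglelefteq G$ and let $P$ be a Sylow $p$-subgroup of $G$.
\begin{itemize}
\item[(i)] If $N$ is an elementary abelian $p$-group with a complement in $G$, then $c_p(G,N)=\dim N/[N,P]$.
\item[(ii)] If $N$ is a direct product of nonabelian simple groups of order divisible by $p$, and $P$ has $v$ orbits on the factors, then $c_p(G,N)\geq v$.
\item[(iii)] A chief series of $G$ through $N$ has at most $c_2(G,N)$ nonabelian factors below $N$.
\end{itemize}
\end{lemma}
\begin{proof}
In (i) we have $P=N\rtimes P_0$, so $P/\frat(P)\cong N/[N,P]\times P_0/\frat(P_0)$. Tate's theorem \cite[IV.4.7]{hup} says that a normal subgroup $N$ with $c_p(G,N)=0$ is $p$-nilpotent. By \eqref{add}, each nonabelian chief factor below $N$ of order divisible by $p$ therefore contributes at least $1$ to $c_p(G,N)$. This gives (iii), since nonabelian simple groups have even order. It also gives (ii), since $c_p(G,N)=c_p(NP,N)$ and $N$ is the product of $v$ minimal normal subgroups of $NP$.
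\end{proof}

We need two more facts about a nonabelian simple group $S$. First, $S$ has a nontrivial cyclic Sylow subgroup \cite[Theorem 4.9]{klst}. Second, $\out(S)$ is soluble of derived length at most $3$, and it is abelian if $S=\PSL_2(q)$ (see \cite[Sections 2.5, 5.2 and 5.3]{gls}). Hence, if $L$ is a direct product of nonabelian simple groups and $X\leq\out(L)$ induces the group $X^\Delta$ on the set $\Delta$ of factors, then
\begin{equation}\label{outer}
h^*(X)\leq 3+h^*(X^\Delta).
\end{equation}

\section{The height of a linear group}\label{linear}

In this section $k$ is the algebraic closure of $\F_p$. We use the usual Clifford reduction in the following form.

\begin{lemma}\label{clifford}
Let $G\leq\GL(V)$ be a finite irreducible group over $k$, with $\dim V>1$. Let $Z$ be its group of scalars and let $E/Z$ be a minimal normal subgroup of $G/Z$. One of the following holds.
\begin{itemize}
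\item[(a)] $G$ is imprimitive.
\item[(b)] $V=V_1\otimes V_2$ with $\dim V_i>1$, and $G\leq\GL(V_1)\otimes\GL(V_2)$.
\item[(c)] $|E/Z|=r^{2a}$ and $\dim V=r^a$ for a prime $r$, and $G/E$ acts faithfully on $E/Z$ as an irreducible subgroup of $\Sp_{2a}(r)$.
\item[(d)] $E/Z\cong S^t$ with $S$ nonabelian simple, $G/E$ embeds in $\out(S^t)$, and $\dim V=m^t$, where $m\geq2$ and $S$ embeds in $\PGL_m(k)$.
\end{itemize}
In cases {\rm(c)} and {\rm(d)} the group $E$ is quasinilpotent.
\end{lemma}
\begin{proof}
If (a) and (b) fail, then by Clifford's theorem every normal subgroup is scalar or irreducible. So $E$ is irreducible and $C_G(E)=Z$. If $E/Z$ is abelian, then commutation is a nondegenerate $G$-invariant alternating form on it, and $|E:Z|=(\dim V)^2$. An automorphism of $E$ that is trivial on $Z$ and on $E/Z$ is inner, so $C_G(E/Z)=E$ and (c) holds. Otherwise $E$ is the central product of $Z$ and of $t$ quasisimple groups, permuted transitively by $G$. Then $V$ is a tensor product of irreducible modules for these groups, and (d) holds.
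\end{proof}

In case (b) we denote by $G_i$ the preimage in $\SL(V_i)$ of the projection of $G$ to $\PGL(V_i)$. It is a finite irreducible group, and $G/Z$ is a subdirect product of $G_1/Z(G_1)$ and $G_2/Z(G_2)$.

Our first estimate is logarithmic. For soluble linear groups the sharp bound is due to Hawkes \cite{haw}.

\begin{prop}\label{log}
\begin{itemize}
\item[(i)] If $G\leq\sym(n)$, then $h^*(G)\leq2\log_2n$.
\item[(ii)] If $G$ is a finite completely reducible subgroup of $\GL_n(F)$, with $F$ an algebraic extension of a finite field, then $h^*(G)\leq2\log_2n+1$.
\end{itemize}
\end{prop}
\begin{proof}
We use induction on $n$, proving (i) before (ii). The case $n=1$ is clear. We will often use that $\log_2t\leq t-1$ for positive integers $t$.

(i) We may assume that $G$ is transitive. If there are $t$ blocks, with $1<t<n$, then the kernel of the action on them is a subdirect product of groups of degree $n/t$. So $h^*(G)\leq2\log_2(n/t)+2\log_2t$. If $G$ is primitive and affine, with $n=r^a$, then (ii) gives $h^*(G)\leq2+2\log_2a\leq2a\leq2\log_2n$. Otherwise the socle is $S^t$, with $S$ nonabelian simple, it has trivial centraliser, and $n\geq5^t$ by the O'Nan--Scott theorem. By \eqref{outer}, $h^*(G)\leq4+2\log_2t\leq4t\leq2\log_2n$.

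(ii) Since $F$ is perfect, we may extend scalars and assume that $G$ is irreducible over $k$. Apply Lemma \ref{clifford}. In case (a), with $t$ blocks, the kernel of the action on the blocks is completely reducible, so $h^*(G)\leq2\log_2(n/t)+1+2\log_2t$. In case (b) we apply induction to $G_1$ and $G_2$.

Consider case (c). If $n=2$, then $G/E\leq\sym(3)$ and $h^*(G)\leq3$. If $n=4$, then $G/E\leq\Sp_4(2)\cong\sym(6)$, whose subgroups have height at most $3$, so $h^*(G)\leq4$. Otherwise $2a<n$, and induction gives $h^*(G)\leq4+\lfloor2\log_2a\rfloor$. For $r\geq3$ this is at most $2a+2\leq3a+1\leq2\log_2n+1$. For $r=2$ and $a\geq3$ it is at most $a+4\leq2a+1$.

Finally consider case (d). If $m\geq3$, then \eqref{outer} gives
\[
h^*(G)\leq4+2\log_2t\leq3t+1\leq2\log_2n+1.
\]
If $m=2$, then $S\cong\PSL_2(q)$ for some $q$, by Dickson's theorem. So $\out(S)$ is abelian and $h^*(G)\leq2+2\log_2t\leq2t=2\log_2n$.
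\end{proof}

Next we replace the dimension of the whole space by the dimension of the fixed space of a Sylow subgroup, which may be arbitrarily smaller. For $s\in\{1,2\}$ define
\[
\phi_s(0)=0,\qquad \phi_s(e)=(s+1)e-s\quad(e\geq1).
\]

\begin{prop}\label{coprime}
Let $G=KP$, where $K$ is a normal $p'$-subgroup and $P$ is a $p$-subgroup. Let $s\in\{1,2\}$, and assume that $K$ is soluble if $s=1$.
\begin{itemize}
\item[(i)] Let $V$ be a finite-dimensional $kG$-module on which $K$ is faithful, and let $e=\dim C_V(P)$. Then $h^*(K)\leq\phi_s(e)$.
\item[(ii)] Let $\Delta$ be a nonempty finite $G$-set on which $K$ is faithful, and suppose that $P$ has $f$ orbits on $\Delta$. Then $h^*(K)\leq\phi_s(f-1)$.
\end{itemize}
\end{prop}
\begin{proof}
Write $\phi=\phi_s$. Recall that $P$ has a nonzero fixed vector in every nonzero $kP$-module.

In (ii), the permutation module $U=k\Delta$ satisfies $\dim C_U(P)=f$ and $U=C_U(K)\oplus[U,K]$. The first summand is nonzero and $K$ is faithful on the second. So (ii) follows from the cases $e\leq f-1$ of (i).

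We prove (i) by induction on $e$ and, for fixed $e$, on $\dim V$. We may assume that $G\leq\GL(V)$ and $\dim V>1$. The first two steps use the inductive hypothesis only for smaller values of $e$. They are therefore valid for every $P$-invariant subgroup $M$ of $K$.

\smallskip
\noindent\emph{Step 1. If $V$ is decomposable as an $MP$-module, then $h^*(M)\leq\phi(e)-s$.}

Write $V$ as the direct sum of two nonzero submodules. On each of them the fixed space of $P$ has dimension between $1$ and $e-1$. So $h^*(M)\leq\phi(e-1)<\phi(e)-s$.

\smallskip
\noindent\emph{Step 2. If $V=\bigoplus_{i\in\Delta}V_i$, where $MP$ permutes the summands transitively and $|\Delta|>1$ is prime to $p$, then $h^*(M)\leq\phi(e)-s$.}

The group $P$ fixes a summand $V_1$ and has $f\geq2$ orbits on $\Delta$. Put $e_1=\dim C_{V_1}(P)$. Each orbit contributes to $C_V(P)$, so $e_1+(f-1)\leq e$; in particular $e_1$ and $f-1$ are smaller than $e$. Let $B$ be the kernel of $M$ on $\Delta$. It is a subdirect product of its images on the $V_i$, which are all isomorphic. Applying induction to $BP$ acting on $V_1$ gives $h^*(B)\leq\phi(e_1)$, and (ii) gives $h^*(M/B)\leq\phi(f-1)$. Hence
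\[
h^*(M)\leq(s+1)(e_1+f-1)-2s\leq\phi(e)-s.
\]

\smallskip
\noindent\emph{Step 3. We may assume that $K$ is irreducible. In particular $p\nmid\dim V$.}

Let $C$ be the kernel of $K$ on the socle of the $G$-module $V$. Then $V=C_V(C)\oplus[V,C]$ and the second summand has no irreducible submodule, so $C=1$. Thus $K$ is a subdirect product of its images on the irreducible submodules, and by induction we may assume that $G$ is irreducible.

Let $V_1$ be a homogeneous component of $V$ for $K$, with stabiliser $P_1$ in $P$. As a $P$-module $V$ is induced from $V_1$, so $\dim C_{V_1}(P_1)=e$. Moreover $K$ is a subdirect product of copies of its image on $V_1$. If $V_1\neq V$ we conclude by induction. If $V_1=V$, then the multiplicity of the irreducible constituent is the degree of an irreducible projective representation of the $p$-group $G/K$ over $k$. This degree is $1$.

\smallskip
\noindent\emph{Step 4. We may assume that case {\rm(c)} or {\rm(d)} of Lemma \ref{clifford} holds, with $E\leq K$.}

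The scalars of $G$ form a $p'$-group, so $Z\leq K$. Also $Z\neq K$ by Step 3, so we can choose $E\leq K$. In case (a) the number of blocks divides $\dim V$, and Step 2 applies with $M=K$.

In case (b) we have $G_i=K_iP_i$. Here $K_i$ is the preimage of the projection of $K$, a normal $p'$-subgroup, and $P_i$ is the unique Sylow $p$-subgroup of the preimage of the projection of $P$. Each $x\in P$ differs by a scalar from an element $x_1\otimes x_2$ with $x_i\in P_i$. As both are $p$-elements, the scalar is $1$. Therefore
\[
C_{V_1}(P_1)\otimes C_{V_2}(P_2)\leq C_V(P),
\]
and $\dim C_{V_i}(P_i)\leq e$ for $i=1,2$. By induction $h^*(K)\leq\max\{1,h^*(K_1),h^*(K_2)\}\leq\phi(e)$.

\smallskip
\noindent\emph{Step 5. Either $K$ is nilpotent, or there is a non-scalar $P$-invariant subgroup $T$ of $K$ such that $V$ has a one-dimensional $T$-submodule and $h^*(K)\leq s+h^*(N_K(T))$.}

We use that, by coprime action, a $P$-invariant subgroup of $K$ has a $P$-invariant Sylow $q$-subgroup for every prime $q$.

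In case (d), choose $q$ such that $S$ has a nontrivial cyclic Sylow $q$-subgroup, and let $T$ be a $P$-invariant Sylow $q$-subgroup of $E$. Then $T$ is a product of commuting subgroups, each cyclic modulo scalars. So $T$ is abelian and non-scalar. The Frattini argument gives $K=EN_K(T)$, whence $h^*(K)\leq1+h^*(N_K(T))$.

In case (c), if $K=E$ then $K$ is nilpotent. Otherwise let $L/E$ be a minimal normal subgroup of $G/E$ with $L\leq K$. Since $G/E$ is faithful and irreducible on $E/Z$, the group $L/E$ is not an $r$-group. Choose a prime $q\neq r$ dividing $|L/E|$, and let $T$ be a $P$-invariant Sylow $q$-subgroup of $L$. It is not scalar. The $T$-module $V$ is completely reducible, its constituents have $q$-power dimension, and $q\nmid\dim V=r^a$. So one of the constituents has dimension $1$. Now $K=LN_K(T)$ and $h^*(L)\leq2$, which is enough for $s=2$. If $K$ is soluble then $L=ET$, so $K=EN_K(T)$, which is enough for $s=1$.

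\smallskip
We can now conclude. If $K$ is nilpotent, then $h^*(K)\leq1\leq\phi(e)$. Otherwise take $T$ as in Step 5 and put $M=N_K(T)$. The group $MP$ permutes the homogeneous components of $V$ for $T$. There are at least two of them, because $T$ is not scalar and has a one-dimensional constituent. If they are permuted intransitively, then Step 1 applies. If they are permuted transitively, then their number divides $\dim V$, and Step 2 applies. In both cases $h^*(M)\leq\phi(e)-s$, and so $h^*(K)\leq\phi(e)$.
\end{proof}

\section{Height and Sylow subgroups}\label{sylow}

The following theorem can be read as a quantitative form of Tate's theorem, which is its case $c_p(G,N)=0$.

\begin{thm}\label{height}
Let $N\trianglelefteq G$ and let $p$ be a prime. Put $\alpha=2$ if $N$ is soluble and $\alpha=5$ otherwise. Then
\[
h^*\big(N/O_{p'}(N)\big)\leq\alpha\,c_p(G,N)+1.
\]
If $N=G$, then $h^*(G/O_{p'}(G))\leq\alpha\,d_p(G)$.
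\end{thm}
\begin{proof}
We prove both statements by induction on $|N|$, and we may assume $O_{p'}(N)=1$. Then $\Phi=N\cap\frat(G)$ is a $p$-group. If $N=\Phi$, then $h^*(N)\leq1$, and $N=1$ in the case $N=G$. So assume $N\neq\Phi$, and use bars for images modulo $\Phi$.

We first check that $O_{p'}(\overline N)=1$. By the Schur--Zassenhaus theorem the preimage of this subgroup has the form $\Phi\rtimes R$, and all the complements of $\Phi$ in it are conjugate. Hence $G=\Phi N_G(R)=N_G(R)$, and $R\leq O_{p'}(N)=1$.

By Lemma \ref{socle}, $F^*(\overline N)=A\times L$. Here $A$ is an elementary abelian $p$-group with a complement in $\overline G$, and $L$ is a direct product of nonabelian simple groups of order divisible by $p$. Let $B$ be the preimage of $A\times L$ in $N$, and define $K$ by $K/B=O_{p'}(N/B)$. Let $P$ be a Sylow $p$-subgroup of $G$, let $u=\dim A/[A,P]$, and let $v$ be the number of orbits of $P$ on the simple factors of $L$. By \eqref{add} and Lemma \ref{budget},
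\[
c_p(G,K)\geq u+v\geq1.
\]

We claim that $h^*(K)\leq\alpha(u+v)$. Let $\phi=\phi_1$ if $N$ is soluble and $\phi=\phi_2$ otherwise. Since $A\times L$ contains its centraliser in $\overline N$, the $p'$-group $K/B$ is a subdirect product of its images $K_1\leq\GL(A)$ and $K_2\leq\out(L)$. Both are normalised by the image of $P$. The fixed space of $P$ on the dual of $A$ has dimension $u$. So, after extending scalars, Proposition \ref{coprime}(i) gives $h^*(K_1)\leq\phi(u)$.

If $v=0$, then $B$ is a $p$-group and $h^*(K)\leq1+\phi(u)\leq\alpha u$. If $v\geq1$, then $\alpha=5$ and $h^*(B)\leq2$. By \eqref{outer} and Proposition \ref{coprime}(ii), $h^*(K_2)\leq3+\phi(v-1)$. Therefore
\[
h^*(K)\leq2+\max\{\phi(u),\,3+\phi(v-1)\}\leq\max\{3u+2,\,3v+2\}\leq5(u+v).
\]
This proves the claim.

Now $K\neq1$, $K\trianglelefteq G$ and $O_{p'}(N/K)=1$. By induction and \eqref{add},
\[
h^*(N)\leq h^*(K)+h^*(N/K)\leq\alpha\,c_p(G,K)+\alpha\,c_p(G/K,N/K)+1=\alpha\,c_p(G,N)+1.
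\]
When $N=G$, the inductive hypothesis allows us to omit the summand $1$.
\end{proof}

Every group $N$ is a subdirect product of the groups $N/O_{p'}(N)$. Hence
\begin{equation}\label{allprimes}
h^*(N)\leq\alpha\max_pc_p(G,N)+1,
\end{equation}
and for $N=G$ we obtain the following.

\begin{cor}\label{fitting}
If every Sylow subgroup of $G$ can be generated by $d$ elements, then $h^*(G)\leq5d$. If moreover $G$ is soluble, then its Fitting length is at most $2d$.
\end{cor}

\section{Estimating $d_I(G)$}\label{estimate}

Fix $N\trianglelefteq G$. Put $N_0=N$, and let $N_j$ be the smallest normal subgroup of $N_{j-1}$ with quasinilpotent quotient. These subgroups are normal in $G$. A quotient of $N$ has height at most $j$ exactly when the image of $N_j$ in it is trivial.

For $j\geq1$ define $\Phi_j$ by $\Phi_j/N_j=(N_{j-1}/N_j)\cap\frat(G/N_j)$. Lemma \ref{socle}, applied in $G/\Phi_j$, gives
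\[
N_{j-1}/\Phi_j=A_j\times L_j.
\]
Here $A_j$ is a completely reducible $G$-module, and $L_j$ is the product of, say, $b_j$ nonabelian minimal normal subgroups of $G/\Phi_j$. Let $a_j$ be the maximum of $\lceil\delta/n(V)\rceil$ over the homogeneous components $V^\delta$ of $A_j$, with $a_j=0$ if $A_j=1$. Lemma \ref{basic} yields
\begin{equation}\label{layer}
d_I(G/N_j)\leq d_I(G/N_{j-1})+a_j+2b_j.
\end{equation}
Set $\nu_j=\lceil2^{(j-2)/2}\rceil$. This sequence begins $1,1,2,2,3,4,6,8$.

\begin{lemma}\label{deep}
Let $V$ be a minimal normal subgroup of $G/\Phi_j$ contained in $A_j\times L_j$. If $V$ is abelian, then $n(V)\geq\nu_j$. If $V$ is a product of $t$ nonabelian simple groups, then $j\leq2\log_2t+4$.
\end{lemma}
\begin{proof}
We may assume $\Phi_j=1$. If $V$ is nonabelian, then $N_{j-1}$ has nontrivial image in $N/C_N(V)$. So $j\leq h^*(N/C_N(V))\leq4+2\log_2t$, by \eqref{outer} and Proposition \ref{log}(i).

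If $V$ is abelian, let $M$ be a complement of $V$ in $G$. Then $R=C_M(V)$ is normal in $G$ and $C_G(V)=V\times R$. The image of $N_{j-1}$ in $NR/R$ contains $VR/R\neq1$, so $h^*(NR/R)\geq j$. Since $NR/VR\cong N/C_N(V)$, it follows that $h^*(N/C_N(V))\geq j-1$. By Clifford's theorem $N/C_N(V)$ is a completely reducible group of degree $n(V)$ over $\End_G(V)$. Hence $j-1\leq2\log_2n(V)+1$, by Proposition \ref{log}(ii).
\end{proof}

We are ready to prove the lifting theorem.

\begin{thm}\label{main}
Let $N$ be a normal subgroup of a finite group $G$, and let
\[
c=\max_p\big(d_p(G)-d_p(G/N)\big).
\]
Then $d_I(G)\leq d_I(G/N)+12c$. If $N$ is soluble, then $d_I(G)\leq d_I(G/N)+7c$.
\end{thm}
\begin{proof}
Let $V^\delta$ be a homogeneous component of $A_j$, of characteristic $p$, and let $P$ be a Sylow $p$-subgroup of $G$. This component has a complement in $G/\Phi_j$, and $[V,P]\neq V$. So $\delta\leq c_p(G,N)\leq c$, by Lemma \ref{budget}(i) and \eqref{add}. Lemma \ref{deep} now gives $a_j\leq\lceil c/\nu_j\rceil$. Moreover $\sum_jb_j\leq c$, by Lemma \ref{budget}(iii).

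If $c=0$, then all the $a_j$ and $b_j$ vanish and \eqref{layer} gives the result. Assume $c\geq1$, so that $a_j\leq1+(c-1)/\nu_j$. We have
\[
\sum_{j\geq1}\frac1{\nu_j}\leq3+\sum_{j\geq5}2^{-(j-2)/2}=3+\frac{1+\sqrt2}{2}<\frac{17}{4}.
\]
By \eqref{allprimes}, $N_h=1$ for $h=\alpha c+1$. Summing \eqref{layer} over $1\leq j\leq h$, we get
\[
d_I(G)-d_I(G/N)\leq\alpha c+1+\frac{17}{4}(c-1)+2\sum_jb_j.
\]
In general $\alpha\leq5$, and the right-hand side is less than $12c$. If $N$ is soluble, then $\alpha=2$ and all the $b_j$ vanish, so it is less than $7c$.
\end{proof}

\begin{cor}\label{gl}
If every Sylow subgroup of a finite group $G$ can be generated by $d$ elements, then $d_I(G)\leq12d$. If moreover $G$ is soluble, then $d_I(G)\leq7d$.
\end{cor}

A profinite group is invariably generated, in the topological sense, by $t$ elements as soon as all its finite continuous quotients are (see \cite[Section 2]{dlis}). So Corollary \ref{gl} holds for profinite groups too. In particular, a profinite group whose Sylow subgroups have a bounded number of generators is finitely invariably generated.

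\section{Groups of given rank}\label{rank}

In terms of the rank, the method gives a constant that is close to the truth. We first need a more economical treatment of the nonabelian layers.

\begin{lemma}\label{binary}
There is an absolute constant $\kappa$ with the following property. If $L$ is the direct product of $b\geq1$ nonabelian minimal normal subgroups of $G$, then
\[
d_I(G)\leq d_I(G/L)+\kappa+\lceil\log_2b\rceil.
\]
\end{lemma}
\begin{proof}
There is $\kappa$ such that every nonabelian simple group $S$ contains $\kappa$ elements that generate $S$ however they are replaced by $\aut(S)$-conjugates. Indeed, by \cite[Theorem 5.1(a)]{kls} two elements suffice unless $S$ is $\mathrm P\Omega_8^+(2)$ or $\mathrm P\Omega_8^+(3)$. For these two groups we may take all the elements, since no nonabelian simple group is the union of the $\aut(S)$-conjugates of a proper subgroup \cite{saxl}.

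Write $L=M_0\times\dots\times M_{b-1}$, with each $M_i$ minimal normal in $G$. Choose a simple factor $S_i$ of $M_i$, elements $s_{i,1},\dots,s_{i,\kappa}\in S_i$ as above, and $1\neq w_i\in M_i$. For $u\leq\kappa$ put $x_u=\prod_is_{i,u}$. For $l\leq\lceil\log_2b\rceil$ let $z_l$ be the product of the $w_i$ for which the $l$-th binary digit of $i$ is $1$. Add these elements to a set that invariably generates $G$ modulo $L$.

Suppose that a maximal subgroup $H$ contains a conjugate of every element of the resulting set. Then $L\not\leq H$. Use bars for images in the primitive group induced on the cosets of $H$. The nontrivial $\overline{M_i}$ are distinct minimal normal subgroups of $\overline G$, so there are one or two of them.

If there are two, then both are regular, and some $\overline{z_l}$ is a nontrivial element of one of them. This element has no fixed point, a contradiction. If $\overline{M_i}$ is the only one, then $\overline{x_u}=\overline{s_{i,u}}$, and $\overline H$ permutes the simple factors of $\overline{M_i}$ transitively. So $\overline H\cap\overline{S_i}$ contains an $\aut(\overline{S_i})$-conjugate of each $\overline{s_{i,u}}$. It follows that $\overline{S_i}\leq\overline H$, and then that $\overline{M_i}\leq\overline H$, again a contradiction.
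\end{proof}

\begin{thm}\label{rankthm}
If $G$ has rank at most $r$, with $r\geq2$, then
\[
d_I(G)\leq\tfrac{11}{4}\,r+O\big((\log r)^2\big),
\]
where the implied constant is absolute.
\end{thm}
\begin{proof}
We use the notation of Section \ref{estimate}, with $N=G$. A homogeneous component $V^\delta$ of $A_j$ satisfies $\delta\,n(V)\leq r$, so $a_j\leq\lceil r/\nu_j^2\rceil$ by Lemma \ref{deep}. The group $L_j$ has at most $r$ simple factors, since each contains an involution. Lemma \ref{deep} then shows that $A_j=L_j=1$ for $j>2\log_2r+4$. For the other values of $j$, Lemma \ref{binary} allows us to replace $2b_j$ in \eqref{layer} by $\kappa+\lceil\log_2r\rceil$. Hence
\[
d_I(G)\leq r\sum_{j\geq1}\nu_j^{-2}+(2\log_2r+4)\big(1+\kappa+\lceil\log_2r\rceil\big).
\]
Finally,
\[
\sum_{j\geq1}\nu_j^{-2}\leq2+\frac12+\frac19+\frac1{16}+\frac1{36}+\sum_{j\geq8}2^{2-j}<\frac{11}{4}.\qedhere
\]
\end{proof}

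\section{Two examples}\label{examples}

The first example shows that the soluble bounds in Theorem \ref{height} (for $N=G$) and in Corollary \ref{fitting} cannot be improved.

\begin{prop}\label{sharp}
For every $d\geq1$ there is a soluble $\{2,3\}$-group $G$ of Fitting length $2d$ with $d_2(G)=d_3(G)=d$.
\end{prop}
\begin{proof}
We construct $G_1=V_1=C_2$ and $G_{j+1}=V_{j+1}\rtimes G_j$, where $V_j$ is an elementary abelian $2$-group for odd $j$ and an elementary abelian $3$-group for even $j$. We require:
\begin{enumerate}
\item $[V_{j+1},V_j]=V_{j+1}$;
\item $V_{j+1}/[V_{j+1},R]$ has prime order, where $R$ is a Sylow subgroup of $G_j$ for the prime dividing $|V_{j+1}|$.
\end{enumerate}
By (1) and induction, $G_j$ has Fitting length $j$, and $V_j$ is the last nontrivial term of its lower Fitting series. By (2) and Lemma \ref{budget}(i), each step increases the relevant $d_p$ by one. So $G=G_{2d}$ is as required.

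Suppose that $G_j$ has been constructed, with $j$ odd. Let $P$ be a Sylow $2$-subgroup and $Q$ a Sylow $3$-subgroup of $G_j$. Since $V_j$ has a complement in $P$, some homomorphism $\lambda\colon P\to\{\pm1\}$ is nontrivial on $V_j$. Let $V_{j+1}=\Ind_P^{G_j}\lambda$, over $\F_3$. Then (1) holds because $V_j$ is normal, and (2) holds because $V_{j+1}$ is the regular module for $Q$.

We can arrange that $N_{G_j}(Q)$ acts nontrivially on $V_{j+1}/[V_{j+1},Q]$. This is clear for $j=1$. For $j>1$, the projection $\epsilon\colon G_j\to G_1=\{\pm1\}$ is trivial on $V_j$, and it is nontrivial on $N_{G_j}(Q)$ by the Frattini argument. Replacing $\lambda$ by $\lambda\epsilon$ twists $V_{j+1}$ by $\epsilon$, so one of these two choices works.

The subgroup $H=V_{j+1}N_{G_j}(Q)$ of $G_{j+1}$ now maps onto $\sym(3)\cong\GL_2(2)$, and the image of $V_{j+1}$ has order $3$. Let $U=\F_2^2$ be the corresponding $H$-module, and put $V_{j+2}=\Ind_H^{G_{j+1}}U$. The normal subgroup $V_{j+1}$ has no nonzero fixed vector on $U$, and this gives (1). Since $H$ contains a Sylow $3$-subgroup of $G_{j+1}$, we have $G_{j+1}=HP$. So $H\cap P$ is a Sylow $2$-subgroup of $H$, and $V_{j+2}\cong\Ind_{H\cap P}^PU$ as a $P$-module. Thus $V_{j+2}/[V_{j+2},P]\cong U/[U,H\cap P]$ has order $2$, which is (2).
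\end{proof}

Detomi and Lucchini \cite{dlis} constructed $d$-generated supersoluble groups with $d_I(G)\geq2d-1$. Our second example adapts their construction and adds one more layer.

\begin{prop}\label{lower}
For every $d\geq2$ there is a soluble group $G$, all of whose Sylow subgroups are abelian and $d$-generated, such that $d_I(G)\geq\lfloor9d/4\rfloor$.
\end{prop}
\begin{proof}
All the primes chosen below are taken to be odd and pairwise distinct, as Dirichlet's theorem allows. Let $T=C_4^d$, and let $\langle\omega\rangle$ be cyclic of order $4$, with $\omega^2=-1$. For each epimorphism $\theta\colon T\to\langle\omega\rangle$ choose a prime $q_\theta$, and let $T$ act on $A_\theta=\F_{q_\theta}^d$ through the scalars $\theta(x)^2=\pm1$. Put $H=(\prod_\theta A_\theta)\rtimes T$.

A nonzero linear map $\psi\colon A_\theta\to\F_{q_\theta}$ gives epimorphisms
\[
H\longrightarrow A_\theta\rtimes\{\pm1\}\longrightarrow\F_{q_\theta}\rtimes\{\pm1\}.
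\]
For each pair $(\theta,\psi)$ choose a prime $p\equiv1\pmod{4q_\theta}$, and identify $\omega$ with an element of order $4$ in $\F_p^*$. Take a faithful two-dimensional module over $\F_p$ for the dihedral group on the right, and let $W_{\theta,\psi}$ be its tensor product with $\theta$. This is an absolutely irreducible $H$-module. Define
\[
G=\Big(\prod_{\theta,\psi}W_{\theta,\psi}^{\lfloor d/2\rfloor}\Big)\rtimes H.
\]
Its Sylow subgroups are abelian and $d$-generated.

Let $y_1,\dots,y_t$ invariably generate $G$. After reordering, $y_1,\dots,y_d$ map to a basis of $T$. Choose $\theta$ taking the value $\omega$ on each of them. In the quotient $A_\theta\rtimes\{\pm1\}$ all the elements outside $A_\theta$ are conjugate involutions, and $y_1,\dots,y_d$ map to such elements. So the images of the $y_i$ that lie in $A_\theta$ must span $A_\theta$. After reordering again, $y_{d+1},\dots,y_{2d}$ map to a basis of $A_\theta$. Choose $\psi$ taking the value $1$ on this basis.

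On $W_{\theta,\psi}$, each of $y_1,\dots,y_d$ has eigenvalues $\pm\omega$. Each of $y_{d+1},\dots,y_{2d}$ has eigenvalues of order $q_\theta$ or $2q_\theta$. So none of these $2d$ elements fixes a nonzero vector. By Lemma \ref{basic}(iv), $\lfloor d/2\rfloor\leq2(t-2d)$, and the result follows.
\end{proof}

By the theorem of Kov\'acs, applied to all its subgroups, this group has rank at most $d+1$. Hence the best asymptotic constant in Theorem \ref{rankthm} lies between $9/4$ and $11/4$. For Corollary \ref{gl} the gap is wider, and we leave open the following.

\begin{question}
Let $f(d)$ be the largest value of $d_I(G)$ among the finite groups with $d$-generated Sylow subgroups, so that $\lfloor9d/4\rfloor\leq f(d)\leq12d$. Does $f(d)/d$ converge, and is $f(d)\leq3d$ for all large $d$?
\end{question}

\begin{thebibliography}{99}

\bibitem{pcig} E. Detomi and A. Lucchini, \emph{Invariable generation with elements of coprime prime-power orders}, J. Algebra \textbf{423} (2015), 683--701.

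\bibitem{dlis} E. Detomi and A. Lucchini, \emph{Invariable generation of prosoluble groups}, Israel J. Math. \textbf{211} (2016), 481--491.

\bibitem{dlm} E. Detomi, A. Lucchini and M. Morigi, \emph{Invariable generation of groups of finite rank}, Adv. Group Theory Appl. \textbf{6} (2018), 69--87.

\bibitem{dixon} J. D. Dixon, \emph{Random sets which invariably generate the symmetric group}, Discrete Math. \textbf{105} (1992), 25--39.

\bibitem{gl} D. Garzoni and A. Lucchini, \emph{Minimal invariable generating sets}, J. Pure Appl. Algebra \textbf{224} (2020), 218--238.

\bibitem{gls} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., Providence, 1998.

\bibitem{gur} R. M. Guralnick, \emph{On the number of generators of a finite group}, Arch. Math. \textbf{53} (1989), 521--523.

\bibitem{haw} T. O. Hawkes, \emph{On the Fitting length of a soluble linear group}, Pacific J. Math. \textbf{44} (1973), 537--540.

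\bibitem{hup} B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{kls} W. M. Kantor, A. Lubotzky and A. Shalev, \emph{Invariable generation and the Chebotarev invariant of a finite group}, J. Algebra \textbf{348} (2011), 302--314.

\bibitem{klst} W. Kimmerle, R. Lyons, R. Sandling and D. N. Teague, \emph{Composition factors from the group ring and Artin's theorem on orders of simple groups}, Proc. London Math. Soc. (3) \textbf{60} (1990), 89--122.

\bibitem{kov} L. G. Kov\'acs, \emph{On finite soluble groups}, Math. Z. \textbf{103} (1968), 37--39.

\bibitem{luc} A. Lucchini, \emph{A bound on the number of generators of a finite group}, Arch. Math. \textbf{53} (1989), 313--317.

\bibitem{reid} C. D. Reid, \emph{On finite groups whose Sylow subgroups have a bounded number of generators}, Arch. Math. \textbf{96} (2011), 207--214.

\bibitem{saxl} J. Saxl, \emph{On a question of W. Jehne concerning covering subgroups of groups and Kronecker classes of fields}, J. London Math. Soc. (2) \textbf{38} (1988), 243--249.

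\end{thebibliography}
\end{document}
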